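# A short proof of the Johnson–Pisier characterization of weak Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof that the weak Hilbert spaces are exactly the Banach spaces with the proportional uniform approximation property. One implication comes from bordering a determinant, and it produces projections. The other needs only Milman's quotient of subspace theorem, the Hahn–Banach theorem and linear algebra.

## Introduction

Let $X$ be a real or complex Banach space with closed unit ball $B_X$. Weak Hilbert spaces are due to Pisier [P 1]. As in [JP], we call $X$ a *weak Hilbert space* with constant $C\ge 1$ if

$$\big|\det\big(x_i^*(x_j)\big)_{i,j\le n}\big|\le C^n \tag{0.1}$$

whenever $n\ge1$, $x_1,\dots,x_n\in B_X$ and $x_1^*,\dots,x_n^*\in B_{X^*}$.

Let $k_X(K,n)$ be the least $r$, possibly infinite, such that every $n$-dimensional subspace of $X$ is fixed pointwise by an operator $T:X\to X$ with $\|T\|\le K$ and $\operatorname{rk}T\le r$. The *uniform approximation property* (UAP) asks that, for some $K$, all these numbers be finite. The *proportional UAP* asks that they grow at most linearly in $n$. Our purpose is to reprove the following result.

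**Main Theorem** (Johnson and Pisier [JP]). *The space $X$ is a weak Hilbert space if and only if, for some $K,L\ge1$,*

$$k_X(K,n)\le Ln\qquad(n=1,2,\dots). \tag{0.2}$$

In [JP], the passage from (0.1) to (0.2) relies on the reflexivity and the approximation property of weak Hilbert spaces, and on estimates for Fredholm determinants and for approximation numbers of nuclear operators. These are combined through Carathéodory's inequality and a duality argument. For the converse, $X$ and $X^*$ are shown to have weak cotype 2. This uses Milman's quotient of subspace theorem, the Figiel–Lindenstrauss–Milman theorem, the passage of the UAP to the bidual, and a duality lemma of Mascioni. Pisier's results on type, cotype and weak Hilbert spaces then complete the proof.

Of these results we keep only Milman's, and we work directly with (0.1) in both directions. In §1 we start from a basis of the given subspace and adjoin vectors and functionals as long as the determinant can be made to grow by a fixed factor. By (0.1) this soon stops, and at that point the associated projection has bounded norm. In §2 a single trace estimate leads to (0.1) by way of Hadamard's inequality.

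Several ideas below are borrowed. Lemma 1.1 is the classical Schur complement formula. Its use together with large determinants underlies the maximal volume method for matrices [GT], and Ullrich [U] has recently estimated approximation numbers of operators in this way. The additional step here is to keep a basis of the prescribed subspace inside the determinant. Maurey and Pisier proved that separable weak Hilbert spaces have finite-dimensional decompositions (see [Ma 3]). We know their result only through the report in [CGJ], and claim no novelty for the mere existence of bounded finite rank projections.

In §2, the use of $I-T$ to remove the kernel of Milman's quotient is Mascioni's trick [Ma 1], which also appears in [JP]. The trace argument descends from [S], [Ma 2] and [JP, Proposition 1.2]. The final choice of orthonormal basis is in the manner of Dvoretzky and Rogers.

## §1. Weak Hilbert spaces have projections of proportional rank

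Suppose that $x_1,\dots,x_m\in X$ and $x_1^*,\dots,x_m^*\in X^*$ satisfy $\Delta=\det(x_i^*(x_j))_{i,j\le m}\neq0$. Then

$$X=\operatorname{span}\{x_1,\dots,x_m\}\oplus\bigcap_{i\le m}\ker x_i^* .$$

We call the projection $P$ onto the first summand, along the second, the *projection of the system*. It has rank $m$.

**Lemma 1.1.** *With this notation, for all $x_{m+1}\in X$ and $x_{m+1}^*\in X^*$,*

$$\det\big(x_i^*(x_j)\big)_{i,j\le m+1}=\Delta\cdot x_{m+1}^*\big((I-P)x_{m+1}\big).$$

**Proof:** Since $Px_{m+1}$ is a linear combination of $x_1,\dots,x_m$, replacing $x_{m+1}$ by $(I-P)x_{m+1}$ leaves the determinant unchanged. After this replacement the first $m$ entries of the last column are zero. ∎

**Theorem 1.2.** *Let $X$ be a weak Hilbert space with constant $C$, and let $M>C$. Every $n$-dimensional subspace $E\subset X$ lies in the range of a projection $P$ such that*

$$\|I-P\|\le M\qquad\text{and}\qquad \operatorname{rk}P\le \frac{\log M}{\log (M/C)}\;n .$$

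**Proof:** By Auerbach's lemma and the Hahn–Banach theorem, there are a basis $x_1,\dots,x_n\in B_X$ of $E$ and functionals $x_1^*,\dots,x_n^*\in B_{X^*}$ with $x_i^*(x_j)=\delta_{ij}$. Call an integer $m\ge n$ *admissible* if these two lists can be extended, within $B_X$ and $B_{X^*}$, to lists of length $m$ with

$$\big|\det\big(x_i^*(x_j)\big)_{i,j\le m}\big|\ge M^{m-n}.$$

The integer $n$ is admissible. By (0.1), every admissible $m$ satisfies $M^{m-n}\le C^m$, that is, $m\le n\log M/\log(M/C)$.

Let $m$ be the largest admissible integer. Choose corresponding lists, with determinant $\Delta$ and projection $P$. Then $\operatorname{rk}P=m$ and $E\subset PX$. Since $m+1$ is not admissible, Lemma 1.1 gives, for all $x\in B_X$ and $x^*\in B_{X^*}$,

$$|\Delta|\,\big|x^*\big((I-P)x\big)\big|<M^{m+1-n}\le M|\Delta| .$$

Hence $\|I-P\|\le M$. ∎

Taking $M=2C$, we obtain

$$k_X(2C+1,n)\le(1+\log_2C)\,n .$$

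This proves the "only if" part of the Main Theorem.

## §2. The converse

We use the following form of Milman's theorem ([M], or [P 2, Chapter 8]). It is also the form used in [JP].

**Theorem 2.1** (Milman). *For each $0<\varepsilon<1$ there is a number $d(\varepsilon)$ with the following property. Every finite-dimensional real normed space $Z$ has subspaces $H\subset G\subset Z$ such that $G/H$ is $d(\varepsilon)$-isomorphic to a Euclidean space and*

$$\dim H+\dim (Z/G)\le\varepsilon\dim Z .$$

Until the last paragraph of this section, $X$ is a real Banach space satisfying (0.2). For each finite-dimensional $E\subset X$ we fix an operator $T_E$ on $X$ which is the identity on $E$ and satisfies

$$\|T_E\|\le K,\qquad \operatorname{rk}T_E\le L\dim E .$$

For $E=\{0\}$ we take $T_E=0$. Put

$$\varepsilon=\big(2L(K+1)^3\big)^{-2},\qquad d=d(\varepsilon),\qquad c=dK(K+1)^2 .$$

**Lemma 2.2.** *Let $x_1^*,\dots,x_n^*\in B_{X^*}$, and define $u:\ell_2^n\to X^*$ by $ut=\sum_i t_ix_i^*$. If $e_1,\dots,e_m$ is an orthonormal system in $\ell_2^n$ with span $F$, then*

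$$\sum_{j=1}^m\|ue_j\|\le c\sqrt{mn}+\frac m2\,\|u_{|F}\| . \tag{2.1}$$

**Proof:** Write $f_j=ue_j$, and fix $x_1,\dots,x_m\in B_X$. It suffices to bound $\sum_j f_j(x_j)$ by the right side of (2.1).

Let $T_0=T_{\operatorname{span}\{x_1,\dots,x_m\}}$ and $Z=T_0X$, so that $\dim Z\le Lm$. Choose $H\subset G\subset Z$ as in Theorem 2.1, and let $T_1=T_H$.

The functionals $y_i=x_i^*\circ(I-T_1)_{|G}$ have norm at most $K+1$ and vanish on $H$. They therefore lie in the subspace $(G/H)^*$ of $G^*$, which is $d$-isomorphic to a Euclidean space. Write $e_j=(e_{ji})_{i\le n}$. For vectors $v_1,\dots,v_n$ in a Euclidean space, Bessel's inequality in each coordinate gives $\sum_j|\sum_i e_{ji}v_i|^2\le\sum_i|v_i|^2$. Consequently

$$\sum_{j}\big\|f_j\circ(I-T_1)_{|G}\big\|^2=\sum_j\Big\|\sum_i e_{ji}y_i\Big\|^2\le d^2(K+1)^2n .$$

Extend each $f_j\circ(I-T_1)_{|G}$ to a functional $g_j\in Z^*$ of the same norm. Then

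$$f_j\circ(I-T_1)_{|Z}=g_j+h_j,\qquad \sum_j\|g_j\|^2\le d^2(K+1)^2n, \tag{2.2}$$

where each $h_j\in Z^*$ vanishes on $G$.

Next we eliminate the $h_j$. The operator $w:Z\to X$ given by $wz=\sum_jh_j(z)x_j$ vanishes on $G$, so its rank is at most $\dim(Z/G)$. Let

$$T_2=T_{w(Z)},\qquad R=T_0(I-T_2):X\to Z .$$

The operator $Rw:Z\to Z$ is zero, and hence so is its trace $\sum_jh_j(Rx_j)$. Since $\|R\|\le K(K+1)$, (2.2) and the Cauchy–Schwarz inequality give

$$\sum_jf_j\big((I-T_1)Rx_j\big)=\sum_jg_j(Rx_j)\le c\sqrt{mn}. \tag{2.3}$$

Because $T_0x_j=x_j$, we have

$$x_j=(I-T_1)Rx_j+Wx_j,\qquad\text{where } W=T_1+(I-T_1)T_0T_2 .$$

Here $\|W\|\le(K+1)^3$ and

$$\operatorname{rk}W\le L\big(\dim H+\dim(Z/G)\big)\le\varepsilon L^2m .$$

Consider the $m\times m$ matrix $A=(f_i(Wx_j))$, whose rank is at most $\operatorname{rk}W$. Every $x\in X$ satisfies

$$\Big(\sum_if_i(x)^2\Big)^{1/2}=\sup_{t\in B_F}(ut)(x)\le\|u_{|F}\|\,\|x\| . \tag{2.4}$$

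So each column of $A$ has Euclidean length at most $(K+1)^3\|u_{|F}\|$. The trace of a matrix is at most the square root of its rank times its Hilbert–Schmidt norm. Therefore

$$\sum_jf_j(Wx_j)=\operatorname{tr}A\le\sqrt{\varepsilon L^2m}\cdot\sqrt m\,(K+1)^3\|u_{|F}\|=\frac m2\,\|u_{|F}\| .$$

Adding this to (2.3) proves (2.1). ∎

**Proof of the "if" part of the Main Theorem:** Let $x_1,\dots,x_n\in B_X$ and $x_1^*,\dots,x_n^*\in B_{X^*}$, and define $u$ as in Lemma 2.2. Choose an orthonormal basis $e_1,\dots,e_n$ of $\ell_2^n$ inductively, so that $e_j$ maximizes $\|ut\|$ among the unit vectors $t$ orthogonal to $e_1,\dots,e_{j-1}$. Then $\sigma_j=\|ue_j\|$ is the norm of $u$ on $\operatorname{span}\{e_j,\dots,e_n\}$, and $\sigma_1\ge\dots\ge\sigma_n$. Put

$$\mu=\max_{j\le n}\sqrt j\,\sigma_j .$$

Given $j\le n$, let $m=\lceil j/2\rceil$ and $p=j-m+1$. Both are at least $j/2$. Lemma 2.2, applied to the $m$ vectors $e_p,\dots,e_j$, gives $m\sigma_j\le c\sqrt{mn}+m\sigma_p/2$. Hence

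$$\sqrt j\,\sigma_j\le c\sqrt{2n}+\mu/\sqrt2 .$$

Taking the maximum over $j$, we find that $\mu\le5c\sqrt n$.

Let $x\in B_X$. As in (2.4), $\sum_{i\ge j}(ue_i)(x)^2\le\sigma_j^2\le\mu^2/j$. Since $i^2\le\sum_{j\le i}2j$, it follows that

$$\sum_{i=1}^n i^2\,(ue_i)(x)^2\le\sum_{j=1}^n2j\sum_{i\ge j}(ue_i)(x)^2\le2n\mu^2\le50c^2n^2 .$$

Thus every column of the matrix $\big(i\,(ue_i)(x_k)\big)_{i,k\le n}$ has length at most $\sqrt{50}\,cn$. This matrix is obtained from $(x_i^*(x_k))$ by multiplying on the left by an orthogonal matrix and then by $\operatorname{diag}(1,\dots,n)$. Hadamard's inequality and the bound $n^n\le e^n\,n!$ now yield

$$\big|\det\big(x_i^*(x_k)\big)\big|\le\frac{(\sqrt{50}\,cn)^n}{n!}\le(20c)^n .$$

This is (0.1).

Finally, let $X$ be complex and satisfy (0.2). Passing to complex spans shows that the underlying real space satisfies (0.2) with $2L$ in place of $L$. It therefore satisfies (0.1) with some constant $C$. Given $A=(x_k^*(x_j))_{k,j\le n}$, apply (0.1) to the $2n$ vectors $x_j,\ \mathrm{i}x_j$ and the $2n$ real functionals $\operatorname{Re}x_k^*,\ \operatorname{Im}x_k^*$. We get

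$$|\det A|^2=\det\begin{pmatrix}\operatorname{Re}A&-\operatorname{Im}A\\ \operatorname{Im}A&\operatorname{Re}A\end{pmatrix}\le C^{2n},$$

which completes the proof. ∎

## §3. Further results and remarks

Together, the two implications show that the proportional UAP improves itself.

**Corollary 3.1.** *Suppose that $X$ has the proportional UAP, and let $\eta>0$. There is a constant $K'$ such that every finite-dimensional $E\subset X$ lies in the range of a projection of norm at most $K'$ and rank at most $(1+\eta)\dim E$.*

**Proof:** By §2, $X$ satisfies (0.1) for some $C>1$. Apply Theorem 1.2 with $M=C^{1+1/\eta}$. ∎

**Remark:** The argument of §1 needs a determinant bound in only one dimension. Let $X$ be any Banach space, and let $D_N$ be the supremum of the left side of (0.1) over systems of length $N$. Suppose that $N>n$, $M>0$ and $D_N<M^{N-n}$. Then $N$ is not admissible, so we may run the proof of Theorem 1.2 with the largest admissible $m<N$. This gives $k_X(M+1,n)<N$. In particular, $\liminf_N D_N^{1/N}<\infty$ already implies the UAP.

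Johnson and Pisier [JP, Problems 3.3 and 3.4] asked whether a weak Hilbert space satisfies (0.2) for every $K>1$, with $L$ depending on $K$, and whether $k_X(K,n)-n=o(n)$ for some fixed $K$. The present argument settles neither question. Toward the second, Theorem 1.2 gives

$$k_X(M+1,n)-n\le\frac{\log C}{\log(M/C)}\;n\qquad(M>C).$$
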